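\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[left=2.6cm,right=2.6cm,top=3cm,bottom=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newtheorem*{claim}{Claim}
\newtheorem*{caseone}{Case~1}
\newtheorem*{casetwo}{Case~2}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\cay}{Cay}
\DeclareMathOperator{\PGaL}{P\Gamma L}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\sym}{Sym}

\title[Dihedral DCI-groups: a short proof]{A short proof that dihedral groups of square-free order are DCI-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite group is a DCI-group when the connection sets of its isomorphic Cayley digraphs always differ by a group automorphism. Kov\'acs and Somlai showed that the dihedral groups of square-free order have this property, and Dobson and Morris found a second proof. We give a short proof, which needs neither Schur rings nor the $5/2$-closure. After a reduction to solvable groups, the required isomorphism is read off from a Sylow system and verified by one elementary induction. Muzychuk's theorem on cyclic groups of square-free order is not assumed; it follows from the same argument.
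\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

All groups and sets in this paper are finite. Given a group $R$ and a subset $S \subseteq R \setminus \{1\}$, the \emph{Cayley digraph} $\cay(R,S)$ is the digraph on $R$ with an arc from $r$ to $sr$ whenever $r \in R$ and $s \in S$. One says that $R$ is a \emph{DCI-group} if $\cay(R,S) \cong \cay(R,T)$ is possible only when some automorphism of $R$ carries $S$ to $T$.

The study of these groups began with a problem of \'Ad\'am~\cite{A} on cyclic groups. Muzychuk solved it first for square-free orders and then in general.

\begin{thm}[\cite{M95,M97}]\label{thm:cyclic}
The cyclic DCI-groups are exactly those of order $k$ or $2k$ with $k$ square-free.
\end{thm}

A non-abelian dihedral DCI-group must have square-free order; see~\cite{DMS22} for a stronger restriction and~\cite{P} for the current list of candidates for DCI-groups. Write $D_{2n}$ for the dihedral group of order $2n$, and let $n>1$ be odd and square-free. The DCI-property of $D_{2n}$ was established by Babai~\cite{B} when $n$ is a prime, by Dobson, Morris and Spiga~\cite{DMS15} when $n$ is three times a prime, and by Morris~\cite{M23} when $n$ has at most three prime factors. Kov\'acs and Somlai settled the general case.

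\begin{thm}[\cite{KS}]\label{thm:KS}
The group $D_{2n}$ is a DCI-group for all odd square-free $n>1$.
\end{thm}

Their proof first reduces the problem to solvable permutation groups. It then runs three inductions on the associated Schur rings, and takes the cyclic case as an input. Dobson and Morris~\cite{DM} have recently given another proof, which covers further families of groups as well. It develops the theory of $5/2$-closures, fixer block systems and switchability in order to conjugate one regular subgroup to another in stages.

Our aim is a short proof of the following statement, which combines Theorem~\ref{thm:KS} with the square-free case of Theorem~\ref{thm:cyclic}. Neither of those theorems is used.

\begin{thm}\label{thm:main}
Every cyclic or dihedral group of square-free order is a DCI-group.
\end{thm}

We keep the reduction to solvable groups, which is due to Muzychuk~\cite{M99} for cyclic groups and to Kov\'acs and Somlai~\cite{KS} for dihedral groups, and give a shorter proof of it. As in~\cite{KS}, this step rests on the known lists of primitive groups with a regular cyclic or dihedral subgroup, and hence on the classification of finite simple groups.

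The new part is the solvable case. A single Hall subgroup has been used before to make two orbit partitions agree, for instance in~\cite[Proposition~3.7]{KS}, and in the induction on prime divisors by which Wu et al.~\cite{WQYG} treat abelian groups. We use a whole Sylow system. This singles out an isomorphism between the two regular subgroups under comparison, so the conjugating permutation can be written down at once. It remains to check that this permutation preserves arcs, which is done one pair of points at a time in Lemma~\ref{lem:key}. The check never passes to a quotient. It therefore avoids the obstacle described in~\cite[Section~1]{DM}, namely that $2$-closure does not commute with taking quotients.

Section~\ref{sec:regular} recalls results of Babai and Hall, and reduces Theorem~\ref{thm:main} to Theorem~\ref{thm:main-v2}, a statement about pairs of regular groups. The reduction to solvable groups occupies Section~\ref{sec:minimal}, and Section~\ref{sec:proof} completes the proof.

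\subsection*{Notation}
Permutations act on the right. Let $G \le \sym(X)$.
\begin{itemize}
\item The orbit and the stabilizer of $x \in X$ are written $x^G$ and $G_x$.
\item The setwise stabilizer of $\Delta \subseteq X$ is $G_{\{\Delta\}}$. The restrictions to $\Delta$ of an element $g$ and a subgroup $U$ of $G_{\{\Delta\}}$ are $g^\Delta$ and $U^\Delta$.
\item For a system of blocks $\delta$, the image and the kernel of the action of $G$ on $\delta$ are $G^\delta$ and $G_\delta$.
\item If $H$ is a cyclic or dihedral group of square-free order and $d$ is an odd divisor of $|H|$, then $H_d$ stands for the only subgroup of $H$ of order $d$. It is cyclic and normal.
\item The set of primes dividing $m$ is $\pi(m)$. For a set $\pi$ of primes, $|X|_\pi$ is the largest divisor of $|X|$ whose prime factors all lie in $\pi$.
\end{itemize}

\section{Regular subgroups}\label{sec:regular}

Let $G \le \sym(X)$. We write $(x,y) \sim (u,v)$ if some element of $G$ maps $x$ to $u$ and $y$ to $v$. The \emph{$2$-closure} $G^{(2)}$ is the group of all $f \in \sym(X)$ such that $(x^f,y^f) \sim (x,y)$ for all $x,y \in X$. It contains $G$, and it preserves every digraph on $X$ that $G$ preserves. The link with DCI-groups is Babai's criterion.

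\begin{lem}[{\cite[Lemma~3.1]{B}}]\label{lem:babai}
A group $R$ is a DCI-group if and only if, for each Cayley digraph $\Gamma$ of $R$, the regular subgroups of $\aut(\Gamma)$ isomorphic to $R$ are conjugate in $\aut(\Gamma)$.
\end{lem}

Two classical facts about solvable groups will be needed. The first, due to Galois, is that a solvable transitive group of prime degree $p$ has exactly one subgroup of order $p$ (see~\cite[Kapitel~II, \S3]{Hbook}). The second concerns Sylow systems. A \emph{Sylow system} of $G$ is a family $(P_p)$ of pairwise permutable Sylow subgroups, one for each prime $p$. For every set $\pi$ of primes, $P_\pi:=\prod_{p \in \pi}P_p$ is then a subgroup of order $|G|_\pi$.

\begin{thm}[{\cite{H}; see \cite[Kapitel~VI, \S2]{Hbook}}]\label{thm:hall}
A solvable group $G$ has a Sylow system, and any two of its Sylow systems are conjugate. Every Sylow system of a subgroup $U \le G$ has the form $(U \cap P_p)$ for some Sylow system $(P_p)$ of $G$.
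\end{thm}

Consequently, once a Sylow system of a solvable group $G$ is fixed, each subgroup of $G$ has a conjugate $U$ satisfying
\begin{equation}\label{eq:reduce}
|U \cap P_\pi|=|U|_\pi \quad \text{for every set $\pi$ of primes.}
\end{equation}

Let $H$ and $E$ be transitive subgroups of $\sym(X)$, each of them cyclic or dihedral of square-free order, and put $G=\langle H,E \rangle$. We call $(H,E)$ a \emph{minimal pair} if
\[
\langle H,E^g \rangle=G \quad \text{for all } g \in G.
\]
Replacing the members of a minimal pair by arbitrary $G$-conjugates gives a minimal pair generating the same group. Moreover, if $\delta$ is a system of blocks for $G$, then $(H^\delta,E^\delta)$ is a minimal pair generating $G^\delta$.

\begin{thm}\label{thm:main-v2}
Let $(H,E)$ be a minimal pair of isomorphic regular groups. Then $H$ and $E$ are conjugate in $\langle H,E \rangle^{(2)}$.
\end{thm}

This implies Theorem~\ref{thm:main}. Indeed, let $R$ be cyclic or dihedral of square-free order, let $\Gamma$ be a Cayley digraph of $R$, and let $H,E \le \aut(\Gamma)$ be regular and isomorphic to $R$. Replace $E$ by an $\aut(\Gamma)$-conjugate for which $|\langle H,E \rangle|$ is least. Then $(H,E)$ is a minimal pair and $\langle H,E \rangle^{(2)} \le \aut(\Gamma)$, so the condition in Lemma~\ref{lem:babai} holds.

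\section{Minimal pairs}\label{sec:minimal}

In this section we prove the following version of~\cite[Theorem~1.8]{M99} and~\cite[Theorem~3.1]{KS}.

\begin{thm}\label{thm:solvable}
The group generated by a minimal pair is solvable.
\end{thm}

The primitive groups with a regular cyclic subgroup are listed in~\cite{J,L}, and those with a regular dihedral subgroup in~\cite{SLZ}. We need only the following part of these results.

\begin{thm}[\cite{J,L,SLZ}]\label{thm:prim}
Let $L$ be a non-solvable primitive group of square-free degree $k$ with a regular cyclic or dihedral subgroup. Then $L$ is almost simple, and it falls under one of these cases.
\begin{enumerate}[\rm (a)]
\item $k$ is a prime.
\item $k=22$ and $L \cong M_{22}.2$.
\item $k=(q^d-1)/(q-1)$ and $\PSL(d,q) \le L \le \PGaL(d,q)$, where $d \ge 2$ and $q$ is a prime power.
\item $L$ is the alternating or the symmetric group of degree $k$.
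\end{enumerate}
\end{thm}

The choice of the prime in the next lemma follows~\cite{KS}.

\begin{lem}\label{lem:prime}
Let $L$ be as in Theorem~\ref{thm:prim}, with socle $T$. There is an odd prime $p \mid k$ such that any two semiregular subgroups of $L$ of order $p$ are conjugate under $T$.
\end{lem}

\begin{proof}
Note that $k \ge 5$. In cases (a)--(c) we find an odd prime $p \mid k$ with $p^2 \nmid |L|$. This suffices: $p$ divides the order of the transitive normal subgroup $T$, so the subgroups of $L$ of order $p$ are the Sylow $p$-subgroups of $T$.

Take $p=k$ in (a) and $p=11$ in (b). In (c), write $q=r^e$ with $r$ prime, so that
\[
|\PGaL(d,q)|=k \cdot e\,q^{d(d-1)/2}\prod_{i=1}^{d-1}(q^i-1).
\]
By Zsigmondy's theorem~\cite{Zs}, there is a prime $p$ modulo which $r$ has order $de$, unless $q^d=64$, or $de=2$ and $r+1$ is a power of $2$. Such a prime exceeds $de$ and divides $k$, but it divides none of the other factors displayed. As $k$ is square-free, $p$ is as required. In the exceptional cases $k$ is $63$, $21$, $9$ or a power of $2$. Hence $k=21$ and $(d,q)=(3,4)$, and we take $p=7$.

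In (d) we may assume that $k$ is composite. Let $p$ be any odd prime divisor of $k$. The semiregular subgroups of order $p$ are conjugate in the symmetric group. Each of them is centralised by an odd permutation, namely a product of $p$ transpositions interchanging two of its orbits. So they are conjugate under the alternating group.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:solvable}]
Let $(H,E)$ be a minimal pair on $X$ and $G=\langle H,E \rangle$. We use induction on $|X|$, the case $|X|=1$ being trivial. Choose a system of blocks $\delta$ for $G$ whose block size $k>1$ is as small as possible, allowing $\delta=\{X\}$. By induction, $G^\delta$ is solvable. Suppose, for a contradiction, that $K:=G_\delta$ is not. Since $K$ embeds in the direct product of the mutually isomorphic groups $K^\Delta$, $\Delta \in \delta$, none of these is solvable.

The groups $L_\Delta:=(G_{\{\Delta\}})^\Delta$, $\Delta \in \delta$, are thus non-solvable. They are also primitive and permutation isomorphic to each other, and their degree $k$ divides $|H|$. The subgroup $(H_{\{\Delta\}})^\Delta$ is transitive, and it is cyclic or dihedral, so it is regular or has a regular cyclic subgroup of index $2$. Hence Theorem~\ref{thm:prim} applies to $L_\Delta$. Let $T_\Delta$ be its socle, and let $p$ be a prime given by Lemma~\ref{lem:prime}, the same for all $\Delta$. As a non-trivial normal subgroup of $L_\Delta$, the group $K^\Delta$ is almost simple with socle $T_\Delta$. Therefore
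\begin{equation}\label{eq:socle}
N \trianglelefteq K \text{ and } N^\Delta \ne 1 \implies T_\Delta \le N^\Delta.
\end{equation}

Since $p$ divides $|H_{\{\Delta\}}|$ for each $\Delta$, we have $H_p \le K$. Being a normal subgroup of prime order in a transitive group, $H_p$ is semiregular. The same holds for $E_p$. Call a block $\Delta \in \delta$ \emph{good} if $(H_p)^\Delta=(E_p)^\Delta$, and replace $E$ by a $K$-conjugate for which the number of good blocks is largest.

\begin{claim}
Every block in $\delta$ is good.
\end{claim}

We use a standard commutator argument for subdirect products. Suppose that $\Delta$ is not good. For a good block $\Lambda$, let $N_\Lambda$ be the kernel of $K$ on $\Lambda$, and choose generators $a$ of $H_p$ and $b$ of $E_p$ with $a^\Lambda=b^\Lambda$. Then $ab^{-1} \in N_\Lambda$ and $a^\Delta \ne b^\Delta$, so $T_\Delta \le (N_\Lambda)^\Delta$ by~\eqref{eq:socle}. If two normal subgroups $M,N$ of $K$ both induce on $\Delta$ a group containing $T_\Delta$, then so does $M \cap N$, because
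\[
(M \cap N)^\Delta \ge [M^\Delta,N^\Delta] \ge [T_\Delta,T_\Delta]=T_\Delta.
\]
Thus the subgroup of $K$ fixing all good blocks pointwise (which is $K$ if there are none) induces on $\Delta$ a group containing $T_\Delta$. By Lemma~\ref{lem:prime}, it has an element $g$ such that $((E_p)^g)^\Delta=(H_p)^\Delta$. Passing from $E$ to $E^g$ increases the number of good blocks. This contradiction proves the claim.
\medskip

By the claim, $\prod_{\Delta \in \delta}(H_p)^\Delta$ and $\prod_{\Delta \in \delta}(E_p)^\Delta$ are the same subgroup of $\sym(X)$. It is normalised by $H$ and by $E$, and hence by $G$. So $(H_p)^\Delta$ is a normal subgroup of order $p$ of the almost simple group $L_\Delta$, which is impossible.
\end{proof}

\section{Proof of Theorem~\ref{thm:main-v2}}\label{sec:proof}

Throughout this section,
\begin{itemize}
\item $(H,E)$ is a minimal pair of isomorphic regular subgroups of $\sym(X)$;
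\item $G=\langle H,E \rangle$, which is solvable by Theorem~\ref{thm:solvable}, and $\sim$ refers to $G$;
\item $n$ is the largest odd divisor of $|X|$, so that $|X|$ is $n$ or $2n$.
\end{itemize}
For a divisor $m$ of $n$, we call a point $z \in X$ \emph{$m$-matched} if $z^{H_d}=z^{E_d}$ for all $d \mid m$.

\begin{lem}\label{lem:matched}
After replacing $H$ and $E$ by suitable $G$-conjugates, there are a point $x_0$ and Sylow $2$-subgroups $\langle t \rangle$ of $H$ and $\langle t' \rangle$ of $E$ such that $x_0^t=x_0^{t'}$, and both $x_0$ and $x_0^t$ are $n$-matched.
\end{lem}

\begin{proof}
Fix a Sylow system $(P_p)$ of $G$. Conjugate $H$ and $E$, and choose $x_0$, so that~\eqref{eq:reduce} holds for each of $H$, $E$ and $G_{x_0}$. For every $\pi$, the orbit $x_0^{P_\pi}$ then has size $|G|_\pi/|G_{x_0}|_\pi=|X|_\pi$. This is also the order of the semiregular groups $H \cap P_\pi$ and $E \cap P_\pi$, so
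\[
x_0^{H \cap P_\pi}=x_0^{P_\pi}=x_0^{E \cap P_\pi}.
\]
Put $\langle t \rangle=H \cap P_2$ and $\langle t' \rangle=E \cap P_2$. Taking $\pi=\{2\}$ gives $x_0^t=x_0^{t'}$; call this point $y_0$. For $d \mid n$, taking $\pi=\pi(d)$ and $\pi=\pi(2d)$ gives
\[
x_0^{H_d}=x_0^{E_d} \quad \text{and} \quad x_0^{H_d} \cup y_0^{H_d}=x_0^{E_d} \cup y_0^{E_d}.
\]
Either $y_0=x_0$ or both unions are disjoint, so $y_0^{H_d}=y_0^{E_d}$ as well.
\end{proof}

We now fix $H$, $E$, $x_0$, $t$ and $t'$ as in Lemma~\ref{lem:matched}.

\begin{lem}\label{lem:chain}
There are integers $1=n_0,n_1,\ldots,n_s=n$ such that each ratio $n_i/n_{i-1}$ is a prime, and $H_{n_i}$ and $E_{n_i}$ have the same orbits on $X$ for every $i$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:matched}, $H_n$ and $E_n$ have the same one or two orbits. Both $H$ and $E$ permute these orbits, so they form a system of blocks $\delta$ for $G$. As $G$ is solvable, it has normal subgroups $1=N_0 \le \dots \le N_r=G_\delta$ with each index $|N_i:N_{i-1}|$ a prime power. The orbits of $N_i$ form a system of blocks whose block size $n_i$ divides $n$, and $n_r=n$. The integer $n_i/n_{i-1}$ divides both $|N_i:N_{i-1}|$ and $n$, so it is $1$ or a prime. A block of size $n_i$ of the regular group $H$ is an orbit of a subgroup of order $n_i$, that is, of $H_{n_i}$. The same applies to $E$, and it remains to delete repeated terms.
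\end{proof}

Let $z$ be $m$-matched and let $p \in \pi(m)$. The solvable group $\langle H_p,E_p \rangle$ acts transitively on the $p$ points of $z^{H_p}=z^{E_p}$. By Galois' theorem,
\begin{equation}\label{eq:galois}
H_p \text{ and } E_p \text{ induce the same regular group on } z^{H_p}.
\end{equation}
Hence there is a unique isomorphism $\alpha_z \colon H_m \to E_m$ such that
\[
z^a=z^{\alpha_z(a)} \quad \text{for all } a \in H_m \text{ of prime order.}
\]
Replacing $m$ by a divisor merely restricts $\alpha_z$, so $m$ is omitted from the notation.

The next lemma is the heart of the proof. Its idea can be seen when $a,b \in H_m$ have prime orders: writing $a'=\alpha_z(a)$ and $b'=\alpha_z(b)$, we have
\[
(z,z^{ab}) \sim (z^{b^{-1}},z^a)=(z^{(b')^{-1}},z^{a'}) \sim (z,z^{a'b'}).
\]
To turn this into an induction, we allow two different base points.

\begin{lem}\label{lem:key}
Let $m=n_i$ for some $0 \le i \le s$, and let $x$ and $y$ be $m$-matched points, possibly equal. Then, for every $c \in H_m$,
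\begin{enumerate}[\rm (i)]
\item $(x,y^c) \sim (x,y^{\alpha_x(c)})$;
\item $(x,y^c) \sim (x,y^{\alpha_y(c)})$.
\end{enumerate}
\end{lem}

\begin{proof}
For a given $m$, part (ii) follows by applying (i) to $c^{-1}$ with $x$ and $y$ interchanged:
\[
(x,y^c) \sim (x^{c^{-1}},y) \sim (x^{\alpha_y(c)^{-1}},y) \sim (x,y^{\alpha_y(c)}).
\]
We prove (i) by induction on $i$, the case $m=1$ being trivial. Let $m=lp$, where $l=n_{i-1}$ and $p$ is a prime. If $z \in \{x,y\}$, $w \in z^{H_p}=z^{E_p}$ and $d \mid l$, then regularity and Lemma~\ref{lem:chain} give
\[
w^{H_d}=w^{H_l} \cap z^{H_{dp}}=w^{E_l} \cap z^{E_{dp}}=w^{E_d}.
\]
Thus $w$ is $l$-matched. By induction, (i) and (ii) hold for the elements of $H_l$ and every pair of points in
\[
\Pi:=x^{H_p} \times y^{H_p}.
\]
Write $c=ab$ with $a \in H_l$ and $b \in H_p$, and put $a'=\alpha_x(a)$ and $b'=\alpha_x(b)$. We must show that $(x,y^{ab}) \sim (x,y^{a'b'})$.

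\begin{caseone}
$y^b=y^{b'}$.
\end{caseone}

Part (i) for the pair $(x,y^b) \in \Pi$ and the element $a$ gives $(x,y^{ba}) \sim (x,y^{ba'})=(x,y^{b'a'})$. Since $H_m$ and $E_m$ are abelian, this is what we need.

\begin{casetwo}
$y^b \ne y^{b'}$.
\end{casetwo}

Here $b \ne 1$. By~\eqref{eq:galois}, $b$ and $b'$ induce the same $p$-cycle on $x^{H_p}$, whereas $b^{-1}b'$ induces a $p$-cycle on $y^{H_p}$. So $\langle b,b' \rangle$ is transitive on $\Pi$.

As $H_l$ is cyclic, there is an integer $k$ such that $\alpha_x(g)=\alpha_y(g^k)$ for all $g \in H_l$. Call a pair $(u,v) \in \Pi$ \emph{stable} if
\begin{equation}\label{eq:stable}
(u,v^g) \sim (u,v^{g^k})
\end{equation}
for all $g \in H_l$. By (i) for the pair $(u,v)$ and the elements $g$ and $g^k$, it is equivalent to require~\eqref{eq:stable} for all $g \in \alpha_u(H_l)=E_l$. Since $b$ centralises $H_l$ and $b'$ centralises $E_l$, both $b$ and $b'$ map stable pairs to stable pairs. The pair $(x,y)$ is stable, because for $g \in H_l$ parts (i) and (ii) give
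\[
(x,y^g) \sim (x,y^{\alpha_x(g)})=(x,y^{\alpha_y(g^k)}) \sim (x,y^{g^k}).
\]
Hence every pair in $\Pi$ is stable.

Now let $w=x^{b^{-1}}=x^{(b')^{-1}}$. We use in turn the element $b^{-1}$, the stability of $(w,y)$, part (ii) for $(w,y)$, and the element $b'$, and obtain
\[
(x,y^{ab}) \sim (w,y^a) \sim (w,y^{a^k}) \sim (w,y^{a'}) \sim (x,y^{a'b'}). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main-v2}]
The elements $t$ and $t'$ have the same order. They centralise $H_n$ and $E_n$, respectively, if $H$ is cyclic, and invert them if $H$ is dihedral. So $\alpha_{x_0} \colon H_n \to E_n$ extends to an isomorphism $\alpha \colon H \to E$ with $\alpha(t)=t'$. Each element of $H$ has the form $c$ or $tc$ with $c \in H_n$. Applying Lemma~\ref{lem:key}(i) with $m=n$ and $x=x_0$, once for $y=x_0$ and once for $y=x_0^t=x_0^{t'}$, we get
\[
(x_0,x_0^h) \sim (x_0,x_0^{\alpha(h)}) \quad \text{for all } h \in H.
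\]
As $H$ and $E$ are regular, the rule $f \colon x_0^h \mapsto x_0^{\alpha(h)}$ defines a permutation of $X$. It satisfies $f^{-1}hf=\alpha(h)$ for all $h \in H$, so $H^f=E$. Finally, for all $g,h \in H$,
\[
(x_0^g,x_0^h) \sim (x_0,x_0^{hg^{-1}}) \sim (x_0,x_0^{\alpha(h)\alpha(g)^{-1}}) \sim (x_0^{\alpha(g)},x_0^{\alpha(h)}).
\]
Thus $f \in G^{(2)}$. The conjugations made in Lemma~\ref{lem:matched} took place in $G \le G^{(2)}$, so the original groups $H$ and $E$ are conjugate in $G^{(2)}$ too.
\end{proof}

The classification of finite simple groups has entered only through Theorem~\ref{thm:prim}, in the proof of Theorem~\ref{thm:solvable}. A positive answer to the following question would therefore remove it from the proof of Theorem~\ref{thm:KS}.

\begin{question}
Can Theorem~\ref{thm:solvable} be proved without the classification of finite simple groups?
\end{question}

\end{document}
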